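\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dom}{\mathbb{T}^d\times\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\fr}{\mathrm{fr}}

\title[Landau damping for kinetic Mean Field Games]{Nonlinear Landau damping for kinetic Mean Field Games in finite regularity}
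\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time behaviour of Mean Field Games in which agents on a torus control their acceleration and pay a cost that depends monotonically, and possibly locally, on the spatial density. No noise, friction or confinement is assumed. Near any sufficiently regular spatially homogeneous distribution we construct a unique classical equilibrium for every horizon $T\le\infty$, and we prove {\it nonlinear Landau damping}: the density becomes uniform at an algebraic rate and the distribution scatters to a solution of free transport. In contrast with the Vlasov--Poisson system, finitely many derivatives suffice and no Penrose condition is needed. If noise is added, the admissible size of the data does not depend on it. The proof commutes the forward-backward system with the Galilean vector fields and closes the resulting energy estimates by Lasry--Lions duality. For arbitrary data we prove a weaker damping estimate with a universal constant.
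\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFGs), introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe the equilibria of differential games with a continuum of players. In the models whose long time behaviour is understood, relaxation is usually driven by noise or by a penalty on motion. This paper concerns a model in which both may be absent.

An agent has a position $X_t\in\TT^d=\R^d/\mathbb Z^d$ and a velocity $V_t\in\R^d$, which evolve by
\begin{equation}\label{eq:SDE}
\mathrm dX_t=V_t\dd t,\qquad \mathrm dV_t=\alpha_t\dd t+\sqrt{2\nu}\dd B_t .
\end{equation}
The agent chooses $\alpha$ so as to minimize $\EE\int_0^T\frac12|\alpha_t|^2+\phi(t,X_t)\dd t$, where the potential $\phi$ is generated by the spatial density $\rho$ of the population. Equilibria are described by the system
\begin{equation}\label{eq:MFG}
\left\{
\begin{array}{l}
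-\partial_tu-v\cdot D_xu-\nu\Delta_vu+\frac12|D_vu|^2=\Lambda F\big(\Lambda(\rho-1)\big),\\[5pt]
\partial_tm+v\cdot D_xm-\nu\Delta_vm-\dv(mD_vu)=0,\qquad \rho=\int_{\R^d}m\dd v,\\[5pt]
u(T,\cdot)=0,\qquad m(0,\cdot)=m^0,
\end{array}\right.
\end{equation}
in the variables $t\in(0,T)$ and $z=(x,v)\in\dom$.

The data are a noise intensity $\nu\ge0$, a horizon $T\in(0,\infty]$, a probability density $m^0$, an increasing function $F$ with $F(0)=0$, and a bounded Fourier multiplier $\Lambda$ on $\TT^d$. Taking $\Lambda=I$ and $F(r)=f(1+r)-f(1)$ gives the {\it local} cost $f(\rho(t,x))$, up to a constant. Taking $F(r)=r$ gives the monotone convolution couplings, among them the Coulomb interaction.

The case of main interest is $\nu=0$. Then $(u,m)=(0,\mu(v))$ is a stationary equilibrium for every probability density $\mu$, and nothing in the system is dissipative. The problem we address is whether these equilibria are asymptotically stable. The natural mechanism is phase mixing, so this amounts to asking whether nonlinear Landau damping occurs in a forward-backward system.

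\medskip

\noindent{\bf Literature review.} For second order MFGs on the torus, the study of long time behaviour goes back to \cite{CLLP}; see \cite{GKM,Hof} for recent work and further references. For first order games the general results concern time averages \cite{Car,CG}, and finer ones are known in dimension one \cite{MM}. The stability of the incoherent state in games of Kuramoto type was studied in \cite{YMMS,CCS} in the presence of noise.

Deterministic games with control on the acceleration were solved on finite horizons in \cite{AMMT,CanMen}, for regularizing couplings. For couplings that are local in the phase space density, weak solutions were constructed in \cite{GM} without noise and in \cite{Mim} with noise. Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM} obtained classical solutions with noise, for non-separable local Hamiltonians, under a smallness condition that depends on the horizon. The closest long time result is due to Cardaliaguet and Mendico \cite{CM}. They identify the limit of $u/T$ as $T\to\infty$, for regularizing couplings and running costs that are coercive in $v$. To our knowledge, the convergence of the equilibria themselves has remained open for deterministic games of acceleration. For the local coupling $f(\rho)$ with $\nu=0$ we also know of no construction of classical solutions beyond the homogeneous ones.

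For the Vlasov--Poisson system on the torus, nonlinear Landau damping was proved by Mouhot and Villani \cite{MV}, and extended in \cite{BMM}. These results require the Penrose stability condition and analytic or Gevrey data. The obstacle to finite regularity is the cascade of plasma echoes \cite{Bed21}. In Sobolev spaces, damping is known when the interaction has finitely many Fourier modes \cite{FR}, and in the presence of collisions of strength $\nu$ for data of size $O(\nu^{1/3})$ \cite{Bed17,CLN}.

\medskip

\noindent{\bf Contributions of this paper.} We show that Landau damping holds for \eqref{eq:MFG}, under weaker hypotheses than for a plasma. We state the result here for local couplings. The general statement is Theorem~\ref{thm:general}.

\begin{thm}\label{thm:main}
Let $\Lambda=I$ and $F(r)=f(1+r)-f(1)$, where $f$ is smooth near $1$ and $f'(1)>0$. Fix an integer $n\ge d+13$ and $A>0$. There are $\eta_*,C>0$, depending only on $d,n,A,f$, with the following property. Let $m^0\in W^{n+1,1}(\dom)$ be a probability density such that
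\[
\sum_{|b|\le n+1}\Big\|\frac{\partial_z^bm^0}{m^0}\Big\|_{L^{2n}(m^0)}\le A,\qquad \|m^0-\mu\|_{L^1}\le\eta\le\eta_*
\]
for some probability density $\mu=\mu(v)$. Then for every $\nu\ge0$ and $T\in(0,\infty]$ the system \eqref{eq:MFG} has a classical solution, unique among those with $\rho$ uniformly close to $1$, and
\[
\int_0^T(1+t)^{2n}\|\rho(t)-1\|_{H^n}^2\dd t\le C,\qquad \|u(t)\|_{L^\infty}+\|D_vu(t)\|_{L^\infty}\le C\eta^{\frac1{4n}}(1+t)^{5-n}.
\]
If $\nu=0$ and $T=\infty$, there is a probability density $m^+$ such that
\[
\|m(t,x+tv,v)-m^+(x,v)\|_{L^1}\le C\eta^{\frac1{4n}}(1+t)^{7-n}.
\]
In particular $m(t)$ converges weakly to the homogeneous equilibrium $\int m^+\dd x$.
\end{thm}

We also prove that the value function itself converges as $T\to\infty$ and as $\nu\to0$, uniformly in time (Corollary~\ref{cor:limits}). Without any smallness or regularity of $m^0$, we show that the total cost remaining after time $t$ is at most $d/(2t^3)$ for every variational solution (Theorem~\ref{thm:large}).

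Our starting point is the idea of \cite{AGM}: to run energy estimates for both equations in norms built from the vector fields $\gamma=(D_x,\,tD_x+D_v)$, which commute with the kinetic operator. These fields come from the vector field method \cite{Kla,Smu}, and were used for Landau damping with collisions in \cite{CLN}. In \cite{AGM} the derivative lost in the nonlinearity is recovered from the diffusion. Since we have none, we pair $\gamma^\beta m$ with $\gamma^\beta u$, as in the uniqueness argument of \cite{LL}. At order one, this use of duality is a known source of Sobolev regularity \cite{Bre,San}, and it was adapted to kinetic games in \cite{GM}.

The new point is that the pairing closes at high order, uniformly in $T$ and $\nu$. For $|\beta|=n$ it controls
\[
\int_0^T\!\!\int m\,|\gamma^\beta D_vu|^2\dd z\dd t\qquad\text{and}\qquad\int_0^T(1+t)^{2n}\|\Lambda(\rho-1)\|_{H^n}^2\dd t .
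\]
It gives no control of $\gamma^\beta m$, but in the error terms one vector field can always be moved away from this factor. Derivatives of $m$ of order $n-1$ are then estimated from the forward equation with a loss of $t^{3/2}$, and this loss is paid for by the decay of the low order derivatives of $u$. We never solve a Volterra equation for $\rho$, which is the step where echoes enter in the theory of plasmas.

\begin{rmk}
\begin{enumerate}
\item The bound by $A$ holds for $m^0=\mu(v)(1+h(z))$ with $h\in W^{n+1,\infty}$ and $|h|\le\frac12$, when $\mu$ is a Maxwellian, a finite mixture of Maxwellians, or a multiple of $(1+|v|^2)^{-q}$ with $q>d/2$. Thus two-stream profiles are allowed. So is vacuum, for instance $m^0=\psi^q$ with $0\le\psi\in C_c^\infty$ and $q\ge2n(n+1)$.
\item The coupling is not a small perturbation of free transport, and its sign matters. Let $\nu=0$ and linearize at $(0,\mu)$. The Fourier mode $\omega\in2\pi\mathbb Z^d\setminus\{0\}$ of the density solves $(I+f'(1)K_T)\hat\rho=\hat\rho^{\,\fr}$, where $\rho^{\fr}$ is the density of free transport and $K_T$ is the compact non-negative operator on $L^2(0,T)$ given by
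\[
(K_Tg,g)=|\omega|^2\int_0^T\!\!\int\Big|\int_t^T(s-t)e^{is\omega\cdot v}g(s)\dd s\Big|^2\mu(v)\dd v\dd t .
\]
Testing with $g(s)=e^{-is\omega\cdot v_0}\mathbf 1_{[T-1,T]}(s)$, for $v_0$ in the support of $\mu$, gives $\|K_T\|\ge cT^3$ for large $T$. Since $\|K_T\|$ is continuous in $T$ and tends to $0$ with $T$, the linearized problem is singular for some horizon whenever $f'(1)<0$.
\item We do not treat discounted costs, or the costs coercive in $v$ that are considered in \cite{CM}. The high order estimates require a smallness condition, and we do not know whether scattering holds for large data.
\end{enumerate}
\end{rmk}

Section~\ref{sec:prelim} contains the assumptions, the norms and the functional inequalities that we need. In Section~\ref{sec:decoupled} we estimate each equation separately, for a given potential. The energy estimate for the coupled system is proved in Section~\ref{sec:energy}. In Section~\ref{sec:global} we construct the solutions and prove the main theorems. Appendix~\ref{app} justifies the computations of Section~\ref{sec:decoupled}.

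\section{Standing assumptions and preliminaries}\label{sec:prelim}

We write $\jp t=1+t$. We fix an integer $n\ge d+13$ and put $k=\lceil n/2\rceil$, so that
\begin{equation}\label{eq:indices}
k\ge7,\qquad k-1>\tfrac d2+1,\qquad n-1\ge k+6,\qquad n-1>k+1+\tfrac d2 .
\end{equation}

\begin{hyp}\label{hyp:F}
The function $F\in C^\infty(\R)$ satisfies $F(0)=0$ and $F'>0$. The symbol of the Fourier multiplier $\Lambda$ is real, even, and at most $1$ in absolute value.
\end{hyp}

\begin{hyp}\label{hyp:m}
The probability density $m^0\in W^{n+1,1}(\dom)$ satisfies
\[
\sum_{|b|\le n+1}\|\partial_z^bm^0\|_{2n,m^0}\le A,
\]
with the notation \eqref{eq:relnorm} below.
\end{hyp}

Unless otherwise indicated, the constants $c,C>0$ depend only on $d,n,A$ and $F$. In particular they do not depend on $T$, $\nu$ or $\Lambda$.

Let $S_\nu(t)$ be the solution operator of $\partial_t+v\cdot D_x-\nu\Delta_v$, which is a contraction on $L^1$. Put $m^{\fr}(t)=S_\nu(t)m^0$ and $\rho^{\fr}=\int m^{\fr}\dd v$. The small parameter in our analysis is
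\begin{equation}\label{eq:eps}
\e:=\Big(\int_0^T\|\Lambda(\rho^{\fr}(t)-1)\|_{L^2}^2\dd t\Big)^{1/2}.
\end{equation}

\begin{definition}
A {\it classical solution} of \eqref{eq:MFG} is a pair $(u,m)$ of class $C^1$ in $t$ and $C^2$ in $z$, such that $m$ is a continuous curve of probability densities in $L^1$, and $u$, $D_zu$, $D_z^2u$ and $\|\rho(t)\|_{H^{d/2+1}}$ are bounded on bounded time intervals. If $T=\infty$, the terminal condition means that $\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{definition}

\subsection{Function spaces}
Given a probability density $m$ and $1\le p<\infty$, we set
\begin{equation}\label{eq:relnorm}
\|y\|_{p,m}:=\|y/m\|_{L^p(m)}=\Big(\int|y|^pm^{1-p}\Big)^{1/p}.
\end{equation}
This is understood to be $+\infty$ unless $y=0$ a.e.\ on $\{m=0\}$. It is non-decreasing in $p$, and it is at least $\|y\|_{L^1}$. For a function $r(t,x)$ we define
\[
\cN_j(r):=\Big(\int_0^T\jp t^{2j}\|r(t)\|_{H^j}^2\dd t\Big)^{1/2}.
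\]
Sobolev interpolation and H\"older's inequality give
\begin{equation}\label{eq:Ninterp}
\cN_j\le\cN_0^{1-j/n}\,\cN_n^{j/n},\qquad 0\le j\le n .
\end{equation}

\subsection{Tools for the transport operator}
As in \cite{AGM}, let
\[
\gamma_j=\partial_{x_j},\qquad\gamma_{d+j}=t\partial_{x_j}+\partial_{v_j},\qquad j=1,\dots,d,
\]
and write $\gamma^\beta$ for their compositions. These fields commute with each other, with $D_v$, and with $\partial_t+v\cdot D_x$. They are the coordinate derivatives in the variables $(x-tv,v)$, and they reduce to $D_z$ at $t=0$. We put
\[
\|g\|_{\Gamma^j}:=\sum_{|a|\le j}\|\gamma^ag\|_{L^\infty(\dom)} .
\]
Since $\partial_{v_j}=\gamma_{d+j}-t\gamma_j$, we have
\begin{equation}\label{eq:Dv}
|D_vg|\le C\jp t\,|\gamma g| .
\end{equation}
If $\beta=(\beta',\beta'')$ with $\beta',\beta''\in\mathbb N^d$, and $\phi$ is independent of $v$, then
\begin{equation}\label{eq:avg}
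\gamma^\beta\phi=t^{|\beta''|}\partial_x^{\beta'+\beta''}\phi,\qquad\int\gamma^\beta m\dd v=t^{|\beta''|}\partial_x^{\beta'+\beta''}\rho .
\end{equation}
The second identity turns bounds on $\gamma^\beta m$ into decay of $\rho-1$.

\begin{lemma}\label{lem:avg}
Let $t\ge0$ and $1\le j\le n$. Let $m\in W^{j,1}$ be a probability density with $\|\gamma m\|_{2n,m}\le L$. Then
\[
\|m\|_{L^\infty}+\|\rho\|_{L^\infty}\le C_L,\qquad\|\rho-1\|_{H^j}\le C_L\jp t^{-j}\sum_{|b|=j}\|\gamma^bm\|_{2,m}.
\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $\|\int y\dd v\|_{p,\rho}\le\|y\|_{p,m}$. Hence $\rho^{1/(2n)}$ is bounded in $W^{1,2n}(\TT^d)$. Likewise $m^{1/(2n)}$ is bounded in $W^{1,2n}(\dom)$, in the variables $(x-tv,v)$. Since $2n>2d$, the first assertion follows from Morrey's inequality. Consequently $\|\int y\dd v\|_{L^2}\le C_L\|y\|_{2,m}$. Apply this with \eqref{eq:avg} for $\beta=(\alpha,0)$ and $\beta=(0,\alpha)$, where $|\alpha|=j$, and use Poincar\'e's inequality.
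\end{proof}

\subsection{Interpolation and composition estimates}
The next lemma is a weighted Gagliardo--Nirenberg inequality. It requires no lower bound on the weight.

\begin{lemma}\label{lem:GN}
Let $m\in W^{1,1}$ be a probability density with $\|\gamma m\|_{2n,m}\le L$, and let $w$ be smooth with bounded derivatives of all orders. Put $a_0=\|w\|_{L^\infty}$ and $a_j=\max_{|c|=j}\|\gamma^cw\|_{L^{2n/j}(m)}$. Then for every $\theta>0$,
\[
a_j\le\theta a_n+C_{\theta,L}\,a_0,\qquad 0\le j\le n-1 .
\]
\end{lemma}

\begin{proof}
Let $1\le j\le n-1$ and $p=2n/j>2$. If $g$ is a component of $\gamma^cw$ with $|c|=j-1$, an integration by parts gives
\[
\int|\gamma_ig|^pm\le(p-1)\int|g|\,|\gamma_ig|^{p-2}|\gamma_i^2g|\,m+\int|g|\,|\gamma_ig|^{p-1}|\gamma_im| .
\]
We use H\"older's inequality with $\frac{j-1}{2n}+\frac{p-2}p+\frac{j+1}{2n}=1$ in the first term and with $\frac{j-1}{2n}+\frac{p-1}p+\frac1{2n}=1$ in the second. This yields $a_j^2\le Ca_{j-1}a_{j+1}+CLa_{j-1}a_j$. Therefore $a_j\le\theta a_{j+1}+C_{\theta,L}a_{j-1}$ for every $\theta>0$.

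By induction on $j$, the term $a_{j-1}$ may be replaced by $a_0$. Indeed, the statement for $j-1$, with a sufficiently small parameter, allows us to absorb the resulting multiple of $a_j$. Chaining these inequalities from $j$ to $n-1$ finishes the proof.
\end{proof}

We also use two of Moser's calculus inequalities (see \cite[Chapter 2]{Maj}). If $r\in H^n(\TT^d)$ and $\|r\|_{L^\infty}\le R$, then for $0\le j\le n$ and $|\alpha|=n$,
\begin{equation}\label{eq:Moser}
\|F(r)\|_{H^j}\le C_R\|r\|_{H^j},\qquad\|\partial^\alpha F(r)-F'(r)\partial^\alpha r\|_{L^2}\le C_R\|Dr\|_{L^\infty}\|r\|_{H^{n-1}} .
\end{equation}
The second is the commutator estimate for a derivative of order $n-1$ of the product $F'(r)\partial_ir$.

\section{Estimates for the decoupled equations}\label{sec:decoupled}

In this section and the next, $T<\infty$. We call a function on $[0,T]\times\dom$ {\it regular} if it is bounded and continuous together with all its derivatives in $z$. For a given regular potential $\phi=\phi(t,x)$ we consider
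\begin{align}
-\partial_tu-v\cdot D_xu-\nu\Delta_vu+\tfrac12|D_vu|^2&=\phi,&u(T)&=0,\label{eq:HJ}\\
\partial_tm+v\cdot D_xm-\nu\Delta_vm-\dv(mw)&=0,&m(0)&=m^0,\label{eq:FP}
\end{align}
where $w=D_vu$.

\subsection{Linear estimates}
For a regular vector field $w$, define
\[
\cL y=\partial_ty+v\cdot D_xy-\nu\Delta_vy-\dv(yw),\qquad\cL^*g=-\partial_tg-v\cdot D_xg-\nu\Delta_vg+w\cdot D_vg .
\]
The following facts are proved in Appendix~\ref{app}. Weighted norms at time $t$ are always taken with respect to $m(t)$.

\begin{lemma}\label{lem:linear}
Let $w$ be regular. Then \eqref{eq:FP} has a unique solution $m\in C([0,T];W^{n+1,1})$. It is a probability density, and $\|\gamma^bm\|_{2n,m}$ is bounded on $[0,T]$ for $|b|\le n+1$. Let $y\in C([0,T];L^1)$ with $\cL y\in L^1_{t,z}$, and let $g$ and $\cL^*g$ be regular, with $g(T)=0$. Then for $1\le p<\infty$,
\begin{align}
\|y(t)\|_{p,m}&\le\|y(0)\|_{p,m}+\int_0^t\|\cL y\|_{p,m}\dd s,\label{eq:fwd}\\
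\|g(t)\|_{L^p(m)}&\le\int_t^T\|\cL^*g\|_{L^p(m)}\dd s,\label{eq:bwd}\\
\int y(0)g(0)\dd z&=\int_0^T\!\!\int\big(y\,\cL^*g-g\,\cL y\big)\dd z\dd t.\label{eq:dual}
\end{align}
Inequality \eqref{eq:bwd} also holds with the supremum norm on both sides.
\end{lemma}

\subsection{The backward equation}
We measure the potential by
\[
[\phi]:=\int_0^T\jp t^{k+5}\|\phi(t)\|_{C^{k+1}}\dd t .
\]
If $u$ solves \eqref{eq:HJ}, then $\cL^*u=\phi+\frac12|w|^2$. For $a\ne0$, the commutation relations give
\begin{equation}\label{eq:ucomm}
\cL^*\gamma^au=\gamma^a\phi-Q_a,\qquad Q_a:=\frac12\sum_{0<b<a}\binom ab\gamma^bw\cdot\gamma^{a-b}w .
\end{equation}

\begin{lemma}\label{lem:backward}
There is $\delta_0\in(0,1]$ such that, if $[\phi]\le\delta\le\delta_0$, then \eqref{eq:HJ} has a unique regular solution. It satisfies
\begin{gather}
\|u(t)\|_{\Gamma^{k+1}}\le C\delta\jp t^{-4},\qquad\|w(t)\|_{\Gamma^k}\le C\delta\jp t^{-3},\label{eq:wlow}\\
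\|u(t)\|_{\Gamma^2}\le C\int_t^T\jp s^2\|\phi(s)\|_{C^2}\dd s.\label{eq:u2}
\end{gather}
The solutions for two such potentials satisfy $\|u_1-u_2\|_{L^\infty}\le\int_0^T\|\phi_1-\phi_2\|_{L^\infty}\dd t$.
\end{lemma}

\begin{proof}
We prove the estimates here and the existence in Appendix~\ref{app}. The expression $Q_a$ contains at most $|a|-1$ derivatives of $w$. By \eqref{eq:Dv}, \eqref{eq:avg} and the supremum version of \eqref{eq:bwd}, for $1\le j\le k+1$,
\begin{equation}\label{eq:Riccati}
\|u(t)\|_{\Gamma^j}\le C\int_t^T\jp s^j\|\phi\|_{C^j}\dd s+C\int_t^T\jp s^2\|u\|_{\Gamma^j}^2\dd s .
\end{equation}
For $j=k+1$ the first term is at most $C_1\delta\jp t^{-4}$. If $\|u(s)\|_{\Gamma^{k+1}}\le2C_1\delta\jp s^{-4}$ on $[t,T]$, the second term is at most $C\delta^2\jp t^{-5}$. For $\delta_0$ small, a continuity argument starting from $t=T$ gives the first bound in \eqref{eq:wlow}. The second follows from \eqref{eq:Dv}.

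In particular $\jp s^2\|u\|_{\Gamma^2}\le C\jp s^{-2}$ is integrable, so \eqref{eq:u2} follows from \eqref{eq:Riccati} and Gronwall's lemma. Finally, $u_1-u_2$ solves a linear equation with drift $\frac12(w_1+w_2)$ and source $\phi_1-\phi_2$. The maximum principle gives the last assertion, and uniqueness.
\end{proof}

\subsection{The forward equation}
Let $[\phi]\le\delta\le\delta_0$, and let $(u,m)$ solve \eqref{eq:HJ}--\eqref{eq:FP}. The high order quantities that we need are
\[
E(t)^2:=\sum_{|c|=n}\|\gamma^cw\|_{L^2(m)}^2,\qquad\cE^2:=\int_0^TE(t)^2\dd t,\qquad M(t):=\sum_{|b|\le n-1}\|\gamma^bm\|_{2,m}.
\]
They are finite by Lemmas~\ref{lem:linear} and~\ref{lem:backward}. Note that $M\ge1$, because of the term $b=0$.

\begin{lemma}\label{lem:forward}
The following estimates hold, with constants independent of $\delta$.
\begin{enumerate}[(i)]
\item We have
\[
\sum_{|b|\le k-1}\|\gamma^bm\|_{2n,m}+\|m\|_{L^\infty}+\|\rho\|_{L^\infty}\le C,\qquad\|\rho(t)-1\|_{H^{k-1}}\le C\jp t^{1-k}.
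\]
\item If $|c|\le n$, then
\begin{equation}\label{eq:whigh}
\|\gamma^cw\|_{L^2(m)}\le E+C\delta\jp t^{-3}.
\end{equation}
If $|b|+|c|\le n$ and $1\le|b|\le n-1$, then for every $\theta>0$,
\begin{equation}\label{eq:product}
\|\gamma^bm\,\gamma^cw\|_{2,m}\le\theta E+C_\theta\,\delta\jp t^{-3}M .
\end{equation}
\item $M(t)\le C\big(1+\jp t^{3/2}\cE\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Commuting \eqref{eq:FP} with $\gamma^a$ gives
\begin{equation}\label{eq:mcomm}
\cL\gamma^am=\dv\sum_{b<a}\binom ab\gamma^bm\,\gamma^{a-b}w .
\end{equation}
By \eqref{eq:Dv}, it follows that
\begin{equation}\label{eq:source}
|\cL\gamma^am|\le C\jp t\sum_{|b|\le|a|,\ |b|+|c|\le|a|+1}|\gamma^bm|\,|\gamma^cw| .
\end{equation}

(i) Let $G=\sum_{|a|\le k-1}\|\gamma^am\|_{2n,m}$. For $|a|\le k-1$, the right hand side of \eqref{eq:source} contains at most $k$ derivatives of $w$. Hence \eqref{eq:fwd} and \eqref{eq:wlow} give $G(t)\le A+C\int_0^t\jp s^{-2}G\dd s$, so that $G\le C$. The other bounds follow from Lemma~\ref{lem:avg}.

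(ii) By (i), Lemma~\ref{lem:GN} applies with $L\le C$. Since $m$ is a probability density, that lemma and \eqref{eq:wlow} give
\[
\|\gamma^cw\|_{L^{2n/(n-1)}(m)}\le\theta E+C_\theta\,\delta\jp t^{-3}\qquad\text{for }|c|\le n-1 .
\]
This implies \eqref{eq:whigh}. If $1\le|b|\le k-1$, it also implies \eqref{eq:product}, by (i) and H\"older's inequality with $\frac1{2n}+\frac{n-1}{2n}=\frac12$. If $|b|\ge k$, then $|c|\le n-k\le k$, and \eqref{eq:product} follows from \eqref{eq:wlow}.

(iii) For $|a|\le n-1$, every term in \eqref{eq:source} is covered by \eqref{eq:whigh} or \eqref{eq:product}. Thus \eqref{eq:fwd} gives
\[
M(t)\le A+C\int_0^t\jp sE\dd s+C\int_0^t\jp s^{-2}M\dd s .
\]
The first integral is at most $C\jp t^{3/2}\cE$, and we conclude by Gronwall's lemma.
\end{proof}

\section{Energy estimates for the coupled system}\label{sec:energy}

We first recall the Lasry--Lions identity. For $i=1,2$, let $(u_i,m_i)$ solve the two equations in \eqref{eq:HJ}--\eqref{eq:FP}, with potential $\phi_i$, noise $\nu_i$ and $w_i=D_vu_i$. Then
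\begin{equation}\label{eq:LL}
\begin{split}
-\frac{\mathrm d}{\mathrm dt}\int(m_1-m_2)(u_1-u_2)\dd z={}&\int(\rho_1-\rho_2)(\phi_1-\phi_2)\dd x+\frac12\int(m_1+m_2)|w_1-w_2|^2\dd z\\
&+(\nu_1-\nu_2)\int(m_1\Delta_vu_2-m_2\Delta_vu_1)\dd z .
\end{split}
\end{equation}
To see this, test the equation for $m_i$ with $u_j\chi(v/R)$, where $\chi$ is a cut-off function, and let $R\to\infty$. The argument applies to all classical solutions.

The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:energy}
There is $\delta\in(0,\delta_0]$, depending only on $d,n,A,F$, with the following property. Assume that the symbol of $\Lambda$ has finite support. Let $(u,m)$ solve \eqref{eq:HJ}--\eqref{eq:FP} with $[\phi]\le\delta$, and suppose that
\[
\phi=\Lambda F(r),\qquad r:=\Lambda(\rho-1).
\]
Then
\[
\cE\le C,\qquad\cN_j(r)\le C\e^{1-j/n}\quad(0\le j\le n),\qquad[\phi]\le C\e^{1/n}.
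\]
\end{prop}

\begin{proof}
We abbreviate $\cN_j=\cN_j(r)$. These numbers are finite, since $r(t)$ is a trigonometric polynomial of bounded degree. By Lemma~\ref{lem:forward}(i) and \eqref{eq:indices},
\begin{equation}\label{eq:rlow}
\|r(t)\|_{C^1}\le C\jp t^{-1}.
\end{equation}
In particular $\cN_0\le C$, and $r$ takes its values in a fixed compact interval, on which $c\le F'\le C$.

\smallskip
{\it Step 1. Order zero.} Apply \eqref{eq:LL} to $(u,m)$ and to $(0,m^{\fr})$, whose potential is zero. The boundary terms at $t=0$ and $t=T$ vanish, so $\int_0^T\!\int(\rho-\rho^{\fr})\phi\le0$. Since $\Lambda$ is self-adjoint,
\[
c\,\cN_0^2\le\int_0^T\!\!\int rF(r)\le\int_0^T\!\!\int\Lambda(\rho^{\fr}-1)\,F(r)\le C\e\,\cN_0 .
\]
Hence $\cN_0\le C\e$.

\smallskip
{\it Step 2. The identity at order $n$.} Let $|\beta|=n$. By \eqref{eq:mcomm},
\[
\cL\gamma^\beta m=\dv\big(m\,\gamma^\beta w+R_\beta\big),\qquad R_\beta:=\sum_{0<b<\beta}\binom\beta b\gamma^bm\,\gamma^{\beta-b}w .
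\]
We apply \eqref{eq:dual} to $y=\gamma^\beta m$ and $g=\gamma^\beta u$. Using \eqref{eq:ucomm} and $D_vg=\gamma^\beta w$, we obtain
\begin{equation}\label{eq:identity}
\int_0^T\!\!\int m|\gamma^\beta w|^2+\int_0^T\!\!\int\gamma^\beta m\,\gamma^\beta\phi
=\int\partial_z^\beta m^0\,\partial_z^\beta u(0)-\int_0^T\!\!\int R_\beta\cdot\gamma^\beta w+\int_0^T\!\!\int\gamma^\beta m\,Q_\beta .
\end{equation}
After summation over $\beta$, the first term equals $\cE^2$.

\smallskip
{\it Step 3. The coupling term.} Write $\beta=(\beta',\beta'')$ and $\alpha=\beta'+\beta''$. By \eqref{eq:avg},
\[
\int\gamma^\beta m\,\gamma^\beta\phi\dd z=t^{2|\beta''|}\int\partial^\alpha r\,\partial^\alpha F(r)\dd x .
\]
By \eqref{eq:Moser} and \eqref{eq:rlow}, the last integral is at least
\[
c\|\partial^\alpha r\|_{L^2}^2-C\jp t^{-1}\|r\|_{H^n}\|r\|_{H^{n-1}} .
\]
Each $\alpha$ of order $n$ occurs both with $\beta''=0$ and with $\beta''=\alpha$, and $r$ has mean zero. Therefore
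\begin{equation}\label{eq:coercive}
\sum_{|\beta|=n}\int_0^T\!\!\int\gamma^\beta m\,\gamma^\beta\phi\ge c\,\cN_n^2-C\cN_n\cN_{n-1}\ge c\,\cN_n^2-C\cN_n^{2-1/n},
\end{equation}
where we used \eqref{eq:Ninterp} and $\cN_0\le C$.

\smallskip
{\it Step 4. The commutator terms.} Since $\jp t^{-3/2}\in L^2(0,\infty)$, Lemma~\ref{lem:forward}(iii) gives
\begin{equation}\label{eq:ML2}
\big\|\jp t^{-3}M\big\|_{L^2(0,T)}\le C(1+\cE).
\end{equation}
All the terms of $R_\beta$ are covered by \eqref{eq:product}. Hence, for every $\theta>0$,
\begin{equation}\label{eq:R}
\Big|\int_0^T\!\!\int R_\beta\cdot\gamma^\beta w\Big|\le\int_0^T\|R_\beta\|_{2,m}E\dd t\le C\theta\cE^2+C_\theta\,\delta(1+\cE)^2 .
\end{equation}

The last term in \eqref{eq:identity} contains $n$ derivatives of $m$, one more than we control. Choose $i$ with $\beta_i\ge1$, put $a=\beta-e_i$, and integrate by parts:
\[
\int\gamma^\beta m\,Q_\beta\dd z=-\int\gamma^am\,\gamma_iQ_\beta\dd z .
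\]
Both $\gamma_iQ_\beta$ and $Q_a$ are sums of products $\gamma^bw\cdot\gamma^cw$ with $|b|\le|c|\le n$ and $|b|+|c|\le n+1$. In such a product $|b|\le k$. By \eqref{eq:wlow} and \eqref{eq:whigh},
\begin{equation}\label{eq:Qbound}
\|\gamma_iQ_\beta\|_{L^2(m)}+\|Q_a\|_{L^2(m)}\le C\delta\jp t^{-3}\big(E+\jp t^{-3}\big).
\end{equation}
Together with \eqref{eq:ML2}, this gives
\begin{equation}\label{eq:Q}
\Big|\int_0^T\!\!\int\gamma^\beta m\,Q_\beta\Big|\le\int_0^TM\,\|\gamma_iQ_\beta\|_{L^2(m)}\dd t\le C\delta(1+\cE)^2 .
\end{equation}

\smallskip
{\it Step 5. The initial term.} We move one derivative onto $m^0$. With $a$ as above, Assumption~\ref{hyp:m}, \eqref{eq:bwd} and \eqref{eq:ucomm} give
\[
\Big|\int\partial_z^\beta m^0\,\partial_z^\beta u(0)\Big|\le A\|\partial_z^au(0)\|_{L^2(m^0)}\le A\int_0^T\Big(\|\gamma^a\phi\|_{L^2(m)}+\|Q_a\|_{L^2(m)}\Big)\dd t .
\]
Since $\rho\le C$, we have $\|\gamma^a\phi\|_{L^2(m)}\le C\jp t^{n-1}\|r\|_{H^n}$ by \eqref{eq:avg} and \eqref{eq:Moser}. The Cauchy--Schwarz inequality and \eqref{eq:Qbound} now yield
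\begin{equation}\label{eq:initial}
\Big|\int\partial_z^\beta m^0\,\partial_z^\beta u(0)\Big|\le C\cN_n+C\delta(1+\cE).
\end{equation}

\smallskip
{\it Step 6. Conclusion.} Inserting \eqref{eq:coercive}, \eqref{eq:R}, \eqref{eq:Q} and \eqref{eq:initial} into \eqref{eq:identity}, we find
\[
\cE^2+c\,\cN_n^2\le C\cN_n^{2-1/n}+C\cN_n+C\theta\cE^2+C_\theta\,\delta(1+\cE)^2 .
\]
We first fix $\theta$ and then $\delta$, so that the last two terms add up to at most $\frac12(1+\cE^2)$. Young's inequality then gives $\cE+\cN_n\le C$. The bounds on $\cN_j$ follow from Step 1 and \eqref{eq:Ninterp}. Finally, by \eqref{eq:indices} and \eqref{eq:Moser},
\[
[\phi]\le C\int_0^T\jp t^{n-2}\|r\|_{H^{n-1}}\dd t\le C\cN_{n-1}\le C\e^{1/n}. \qedhere
\]
\end{proof}

\section{Global well-posedness and Landau damping}\label{sec:global}

\subsection{The general theorem}

\begin{thm}\label{thm:general}
Let Assumptions~\ref{hyp:F} and~\ref{hyp:m} hold. There is $\e_*\in(0,1]$, depending only on $d,n,A,F$, such that the following holds for all $\nu\ge0$ and $T\in(0,\infty]$. If the number $\e$ in \eqref{eq:eps} is at most $\e_*$, then \eqref{eq:MFG} has a unique classical solution. For $0\le j\le n$ and $0\le s\le t<T$, it satisfies
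\begin{align}
\int_0^T\jp\tau^{2j}\|\Lambda(\rho(\tau)-1)\|_{H^j}^2\dd\tau&\le C\e^{2(1-j/n)},\label{eq:T1}\\
\|\rho(t)-1\|_{H^{n-1}}&\le C\jp t^{5/2-n},\label{eq:T2}\\
\|u(t)\|_{\Gamma^2}&\le C\e^{1/n}\jp t^{4-n},\label{eq:T3}\\
\|m(t)-S_\nu(t-s)m(s)\|_{L^1}&\le C\e^{1/n}\jp s^{7-n}.\label{eq:T4}
\end{align}
\end{thm}

\begin{proof}
Let $\delta$ be given by Proposition~\ref{prop:energy}. Choose $\e_*$ so that the last estimate in that proposition gives $[\phi]\le\delta/2$.

\smallskip
{\it Step 1. Finitely many modes and finite horizon.} Suppose that $T<\infty$ and that the symbol of $\Lambda$ is supported in $\{|\xi|\le K\}$. Let $\mathcal X$ be the space of continuous functions on $[0,T]$ with values in the real trigonometric polynomials with frequencies $|\xi|\le K$. We equip it with the supremum norm. For $\phi\in\mathcal X$ with $[\phi]\le\delta$, solve \eqref{eq:HJ}--\eqref{eq:FP} and define
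\[
\mathcal M_\sigma\phi:=\sigma\Lambda F\big(\sigma\Lambda(\rho-1)\big)\in\mathcal X,\qquad\sigma\in[0,1].
\]

The Fourier coefficients of $\rho(t)$ are $\EE\,e^{-2\pi i\xi\cdot X_t}$, where $(X,V)$ solves \eqref{eq:SDE} with $\alpha_t=-w(t,X_t,V_t)$ and initial law $m^0$. By \eqref{eq:wlow},
\begin{equation}\label{eq:tight}
|V_t|\le|V_0|+C+\sqrt{2\nu}\,|B_t| .
\end{equation}
Thus each coefficient has a modulus of continuity in $t$ that is independent of $\phi$. If $\phi_j\to\phi$ in $\mathcal X$, then $u_j\to u$ uniformly by Lemma~\ref{lem:backward}. The second derivatives are uniformly bounded, so $w_j\to w$ uniformly, and the trajectories converge by Gronwall's lemma. It follows that $(\sigma,\phi)\mapsto\mathcal M_\sigma\phi$ is continuous and that its range is relatively compact. Choose $R$ so that this range lies in the open ball of radius $R$, and set
\[
\mathcal O=\{\phi\in\mathcal X:\ [\phi]<\delta,\ \|\phi\|_{\mathcal X}<R\}.
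\]

Proposition~\ref{prop:energy} applies to any fixed point of $\mathcal M_\sigma$ in $\overline{\mathcal O}$, with $\sigma\Lambda$ in place of $\Lambda$. This replacement does not increase $\e$. Hence there are no fixed points on $\partial\mathcal O$. Since $\mathcal M_0=0\in\mathcal O$, the homotopy invariance of the Leray--Schauder degree gives a fixed point of $\mathcal M_1$. This is a solution of \eqref{eq:MFG}.

\smallskip
{\it Step 2. Estimates.} For this solution, \eqref{eq:T1} is part of Proposition~\ref{prop:energy}. Since $\cE\le C$, estimate \eqref{eq:T2} follows from Lemmas~\ref{lem:avg} and~\ref{lem:forward}(iii). By \eqref{eq:u2} and \eqref{eq:Moser},
\[
\|u(t)\|_{\Gamma^2}\le C\int_t^T\jp\tau^2\|r\|_{H^{n-1}}\dd\tau\le C\jp t^{7/2-n}\cN_{n-1},
\]
which gives \eqref{eq:T3}. Using \eqref{eq:Dv} twice, together with $\|\gamma m\|_{L^1}\le C$, we get
\[
\|\dv(mw)(\tau)\|_{L^1}\le C\jp\tau^2\|u(\tau)\|_{\Gamma^2}\le C\e^{1/n}\jp\tau^{6-n}.
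\]
Duhamel's formula now gives \eqref{eq:T4}.

\smallskip
{\it Step 3. Passage to the limit.} In the general case, let $\Lambda_K$ be the restriction of $\Lambda$ to the frequencies $|\xi|\le K$, and let $T_K=\min\{T,K\}$. These changes do not increase $\e$, so Step 1 provides solutions $(u_K,m_K)$.

By Lemma~\ref{lem:forward}(i), $\gamma^bm_K$ is bounded in $L^{2n}$ for $|b|\le k-1$. Morrey's inequality gives $\|m_K\|_{\Gamma^{k-2}}\le C$. Also $\|u_K\|_{\Gamma^{k+1}}\le C$ by \eqref{eq:wlow}. The equations and \eqref{eq:T2} then give locally uniform bounds on the time derivatives of $u_K$, $m_K$ and of their first two derivatives in $z$. Along a subsequence, $(u_K,m_K)$ therefore converges locally uniformly, with two derivatives in $z$, to a limit $(u,m)$.

By \eqref{eq:tight} no mass is lost, so $m_K(t)\to m(t)$ in $L^1$ for each $t$. Interpolating with \eqref{eq:T2}, we get $\rho_K(t)\to\rho(t)$ in $H^{n-2}$. Since $\Lambda_K\to\Lambda$ strongly, the potentials converge to $\Lambda F(\Lambda(\rho-1))$, uniformly in $x$ and boundedly in $t$. Thus $(u,m)$ solves the equations. The curve $m$ is continuous in $L^1$ by Scheff\'e's lemma, so the limit potential is continuous and the solution is classical. The estimates \eqref{eq:T1}--\eqref{eq:T4} pass to the limit by lower semicontinuity. If $T=\infty$, the terminal condition follows from \eqref{eq:T3}.

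\smallskip
{\it Step 4. Uniqueness.} Let $(u_i,m_i)$, $i=1,2$, be classical solutions, and put $r_i=\Lambda(\rho_i-1)$. Integrating \eqref{eq:LL} gives
\[
\int_0^\tau\!\!\int(r_1-r_2)\big(F(r_1)-F(r_2)\big)\dd x\dd t\le2\|u_1(\tau)-u_2(\tau)\|_{L^\infty}.
\]
Take $\tau=T$, or let $\tau\to\infty$ if $T=\infty$. Since $F$ is strictly increasing, $r_1=r_2$. The potentials then agree, so $u_1=u_2$ by the maximum principle. Finally $m_1=m_2$, by uniqueness for the linear equation \eqref{eq:FP}.
\end{proof}

\begin{rmk}
Smallness of $\e$ does not require $m^0$ to be nearly homogeneous. For a fixed $m^0$, it also holds for short horizons and for multipliers $\Lambda$ of small norm. It holds as well for $R^{-d}m^0(x,v/R)$ with $R$ large, that is, for populations with a wide spread of velocities. Indeed this rescaling does not increase $A$, and it makes $\e^2\le C/R$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
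Choose $\kappa>0$ and a function satisfying Assumption~\ref{hyp:F} that agrees with $f(1+r)-f(1)$ for $|r|\le\kappa$. We use this function as $F$.

The spatial density of $S_\nu(t)\mu$ is $1$, so $\|\rho^{\fr}(t)-1\|_{L^1}\le\eta$. By Lemma~\ref{lem:forward}(i) with $\phi=0$, we also have $\|\rho^{\fr}(t)-1\|_{L^\infty}\le C\jp t^{-1}$. Therefore
\[
\e^2\le C\int_0^\infty\min\{\eta,\jp t^{-2}\}\dd t\le C\eta^{1/2},
\]
and Theorem~\ref{thm:general} applies if $\eta_*$ is small. By \eqref{eq:T4} with $s=0$,
\[
\|\rho(t)-1\|_{L^1}\le\eta+C\eta^{1/(4n)} .
\]
Since $\rho(t)$ is uniformly Lipschitz by \eqref{eq:T2}, we get $\|\rho-1\|_{L^\infty}\le\kappa$ after decreasing $\eta_*$. Thus $(u,m)$ solves the original problem, and it is the only classical solution with $|\rho-1|\le\kappa$. The bounds on $\rho$ and $u$ follow from \eqref{eq:T1}, \eqref{eq:T3} and \eqref{eq:Dv}.

If $\nu=0$, then $S_0(t)g=g(x-tv,v)$ is an isometry of $L^1$. Hence \eqref{eq:T4} says that $m(t,x+tv,v)$ is Cauchy in $L^1$ as $t\to\infty$, with the stated rate. The weak convergence follows from the Riemann--Lebesgue lemma.
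\end{proof}

\begin{cor}\label{cor:limits}
Let $(u_i,m_i)$, $i=1,2$, be solutions given by Theorem~\ref{thm:general} for the same $m^0$, $F$ and $\Lambda$. Let $\nu_1,\nu_2$ be their noise intensities and $T_1\le T_2\le\infty$ their horizons. Then
\[
\sup_{t<T_1}\|u_1(t)-u_2(t)\|_{L^\infty}\le C\big(\jp{T_1}^{4-n}+|\nu_1-\nu_2|\big)^{1/4}.
\]
\end{cor}

\begin{proof}
Put $\kappa=\jp{T_1}^{4-n}+|\nu_1-\nu_2|$. Since the $u_i$ are bounded, we may assume that $\kappa\le1$. By \eqref{eq:T3}, we have $\|u_2(T_1)\|_{L^\infty}\le C\kappa$ and $\int\|\Delta_vu_i\|_{L^\infty}\dd t\le C$. Hence \eqref{eq:LL} gives $\int_0^{T_1}\|r_1-r_2\|_{L^2}^2\dd t\le C\kappa$. By interpolation and \eqref{eq:T2},
\[
\|\phi_1-\phi_2\|_{L^\infty}\le C\|\phi_1-\phi_2\|_{L^2}^{1/2}\|\phi_1-\phi_2\|_{H^{d+1}}^{1/2}\le C\|r_1-r_2\|_{L^2}^{1/2}\jp t^{-2}.
\]
Therefore $\int_0^{T_1}\|\phi_1-\phi_2\|_{L^\infty}\dd t\le C\kappa^{1/4}$. We conclude by applying the maximum principle to $u_1-u_2$.
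\end{proof}

\subsection{Arbitrary data}\label{sec:large}
For general data we work with variational solutions. Let $\Phi$ be convex, with $\Phi\ge\Phi(0)=0$. When $\Phi'=F$, the system \eqref{eq:MFG} is the optimality system for the minimization of
\[
J(\alpha)=\int_0^T\ell(s)\dd s,\qquad\ell(s):=\frac12\EE|\alpha_s|^2+\int_{\TT^d}\Phi\big(\Lambda(\rho_s-1)\big)\dd x .
\]
Here $\alpha$ ranges over adapted controls on arbitrary filtered probability spaces, $(X,V)$ solves \eqref{eq:SDE} with initial law $m^0$, and $\rho_s$ is the law of $X_s$. The last integral is set to $+\infty$ if $\Lambda(\rho_s-1)\notin L^1$.

The proof of the next result uses a translation that depends on time, as in \cite{Bre,GM}. We take it random and of finite size.

\begin{thm}\label{thm:large}
Let $m^0$ be any probability measure on $\dom$, and let $\nu\ge0$ and $T\in(0,\infty]$. Every minimizer of $J$ with finite cost satisfies
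\[
\int_t^T\ell(s)\dd s\le\frac d{2t^3},\qquad0<t<T .
\]
If $\nu=0$ and $T=\infty$, there is a random variable $V_\infty$ such that $\EE|V_t-V_\infty|^2\le4d/t^2$.
\end{thm}

\begin{proof}
Enlarge the probability space by a variable $U$ that is known at time $0$, uniform on $[-\frac12,\frac12]^d$, and independent of everything else. Let $\zeta(s)=3(s/t)^2-2(s/t)^3$. Consider the control $\tilde\alpha$ that equals $\alpha_s+\zeta''(s)U$ for $s\le t$ and vanishes for $s>t$.

For $s\le t$, the new position is $X_s+\zeta(s)U$. Its law is an average of translates of $\rho_s$. Since $\Lambda$ commutes with translations, the term containing $\Phi$ does not increase, by Jensen's inequality. For $s>t$, the new position is the sum of $U$ and a variable independent of $U$, because $\zeta(t)=1$ and $\zeta'(t)=0$. Its law is exactly uniform on $\TT^d$, so no cost is incurred after time $t$.

Since $\EE U=0$, $\EE|U|^2=d/12$ and $\int_0^t(\zeta'')^2\dd s=12/t^3$, we obtain
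\[
\int_0^T\ell\dd s\le J(\tilde\alpha)\le\int_0^t\ell\dd s+\frac d{2t^3}.
\]
This is the first assertion. If $\nu=0$ and $T=\infty$, it gives $\EE|V_{2t}-V_t|^2\le d/t^2$. Summing over dyadic times proves the second.
\end{proof}

\appendix

\section{Justification of the decoupled estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Consider \eqref{eq:SDE} with $\alpha_t=-w(t,X_t,V_t)$. The noise is additive, and all the derivatives of the drift in $z$ are bounded. The equation therefore generates a flow of diffeomorphisms $Z_{s,t}$ whose derivatives, like those of its inverse, are bounded by deterministic constants. Thus $P_{s,t}y:=\EE[(Z_{s,t})_\#y]$ defines a strongly continuous propagator on each $W^{j,1}$. Its adjoint maps smooth functions with bounded derivatives to regular solutions of $\cL^*g=0$.

Test the equation for $y$ with $g\chi(v/R)$ and let $R\to\infty$. This gives \eqref{eq:dual}. When $g$ is produced by the adjoint propagator, the same computation gives
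\[
y(t)=P_{0,t}y(0)+\int_0^tP_{s,t}\cL y(s)\dd s .
\]
In particular $m(t)=P_{0,t}m^0$ is the unique solution of \eqref{eq:FP}. It is the law of the process $Z_t=(X_t,V_t)$ started from $m^0$. For $h\in L^p(m(s))$ we have
\[
P_{s,t}\big(h\,m(s)\big)=m(t)\,\EE[h(Z_s)\mid Z_t=\cdot\,].
\]
Hence $\|P_{s,t}y\|_{p,m(t)}\le\|y\|_{p,m(s)}$, and \eqref{eq:fwd} follows. It\^o's formula gives
\[
g(t,z)=\EE\int_t^T\cL^*g\big(s,Z_{t,s}(z)\big)\dd s,
\]
which implies both versions of \eqref{eq:bwd}.

Finally, by \eqref{eq:mcomm}, the vector $Y=(\gamma^bm)_{|b|\le n+1}$ solves $\cL Y=\mathcal BY$, where $\mathcal B$ is a matrix of bounded functions. So $Y$ is the sum in $L^1$ of the iterated Duhamel series. By the contraction property just proved and Assumption~\ref{hyp:m}, this series also converges in the norm $\sup_t\|\cdot\|_{2n,m(t)}$.
\end{proof}

\begin{proof}[Existence in Lemma~\ref{lem:backward}]
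Add the term $-\kappa\sum_j\gamma_j^2u$, with $\kappa\in(0,1]$, to the left hand side of \eqref{eq:HJ}. In the variables $(x-tv,v)$ the transport term disappears. We obtain a uniformly parabolic equation whose coefficients depend only on $t$ and whose source is regular. Duhamel's formula gives a regular solution near $t=T$, which can be continued as long as its gradient stays bounded.

The added term commutes with $\gamma$ and preserves the maximum principle. The proof of \eqref{eq:wlow} therefore applies with the same constants, and the solution exists on $[0,T]$. For $|a|=j>k+1$ we have
\[
|Q_a|\le C_{j,T}\big(\|u\|_{\Gamma^2}\|u\|_{\Gamma^j}+\|u\|_{\Gamma^{j-1}}^2\big).
\]
By Gronwall's lemma and induction on $j$, all derivatives in $z$ are bounded independently of $\kappa$. The equation then bounds their time derivatives in the variables $(x-tv,v)$. Letting $\kappa\to0$ along a subsequence, we obtain a regular solution of \eqref{eq:HJ}.
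\end{proof}

\end{document}
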